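\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rem}{\operatorname{rem}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\nopagebreak\hfill\rule{2mm}{2.5mm}\par\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{Dessins d'enfants and Hubbard trees of prescribed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be any prime. We show that $\Gal(\Qbar/\Q)$ acts faithfully on the Hubbard trees whose degree is a power of $p$, but not on those of degree $p$. More precisely, every number field is the field of moduli of a Hubbard tree with two postcritical points in every degree divisible by a sufficiently high power of $p$. In degree $p$, the different at $p$ of every field of moduli divides $p^6$.
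\end{abstract}

\tableofcontents

\section{Introduction}

Hubbard trees classify postcritically finite polynomials up to affine conjugacy. These polynomials can be defined over $\Qbar$, so the group $\Gamma=\Gal(\Qbar/\Q)$ permutes the trees. Pilgrim (\cite{Pil}, Thm.~3.8) proved that this action is faithful, even on the {\em extra-clean Belyi-type} trees, which have just two postcritical points. The action preserves degree, and there are infinitely many Hubbard trees of each degree. Which degrees, then, are needed for faithfulness? Pilgrim's proof rests on the theorem of Lenstra and Schneps \cite{Sch} for dessins, and so on Belyi's algorithm, in which the degree is dictated by the denominators that happen to arise.

Our main result (Theorem \ref{thm:main}) is that {\em $\Gamma$ acts faithfully on the Hubbard trees with two postcritical points and degree in a set $\DD$, as soon as some prime divides the elements of $\DD$ to unbounded order.} If the degrees in $\DD$ are even, as cleanness requires, the extra-clean trees suffice. For example, Pilgrim's theorem holds for any infinite set of powers of $2$. When only finitely many primes divide the elements of $\DD$, our condition is also necessary. In fact we realize any given number field as a field of moduli in {\em every} degree divisible by a high enough power of a given prime (Theorem \ref{thm:fields}). The new ingredient is a version of Belyi's theorem for polynomials of prime power degree.

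One would most like a single degree to suffice, once all postcritical sets are allowed. We prove that this is false in every prime degree $p$: {\em the kernel of the action on all Hubbard trees of degree $p$ contains a higher ramification group at $p$} (Theorem \ref{thm:kernel}). For quadratic trees we determine exactly which ramification groups at $2$ act trivially. In particular, $\sqrt2$ is not in the field generated by all the centers and Misiurewicz points of the Mandelbrot set. For a fixed composite degree we prove non-faithfulness only for unicritical trees, and we leave the general case open.

\head{Earlier work.} Since \cite{Pil}, faithfulness has been proved for regular dessins of any given hyperbolic type \cite{GJ}, and Pakovich \cite{Pak} has studied the action on polynomials whose critical points are all fixed. Belyi's theorem has been used to prescribe postcritical sets \cite{DKM}, and Zapponi \cite{Zap} has studied the least degree of a dessin with a given field of moduli. The problem opposite to ours, of finding the postcritically finite polynomials defined over fields of a given kind, is the subject of \cite{IM} and \cite{San}.

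Our result in prime degree comes from a $p$-adic form of Thurston transversality, with a constant independent of the critical orbits (Theorem \ref{thm:trans}). The closest earlier work is that of Epstein \cite{Eps}, whose integrality theorem we use. He proved transversality $p$-adically in prime power degree when all critical points are periodic and, with Poonen, for all unicritical polynomials. Silverman \cite{Sil} treated cubics with critical tails of length at most one, and \cite{Ben} treats bicritical polynomials with periodic critical points. The ramification index at $2$ of a quadratic Misiurewicz parameter is computed in \cite{BGJT}. Here we must allow several critical points with arbitrary tails, multiplicities and collisions.

\head{Organization of this paper.} In \S2 we prove Belyi's theorem in prime power degree, and in \S3 we deduce the main result. In \S4, which is independent of these arguments, we prove the transversality estimate. In \S5 we convert it into a bound on ramification and discuss the action in a fixed degree.

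\section{Dessins d'enfants of prime power degree}

\head{Notation.}
\begin{itemize}
\item $p$, a fixed prime;
\item $C_f$ and $V_f=f(C_f)$, the finite critical points and critical values of a nonconstant polynomial $f$;
\item $P_f=\bigcup_{n>0}f^{\circ n}(C_f)$, the postcritical set;
\item $f^\sigma$, the result of applying $\sigma\in\Gamma$ to the coefficients of $f$;
\item $f\langle S\rangle=f(S)\cup V_f$, for a finite set $S$;
\item $\mathcal M_p$, the set of polynomials in $\Q[z]$ of degree $p^j$ for some $j\geq0$.
\end{itemize}
The set $\mathcal M_p$ is closed under composition, and the chain rule gives
\[ (G\circ F)\langle S\rangle=G\langle F\langle S\rangle\rangle. \]
A {\em Belyi polynomial} is a polynomial $f$ with $V_f\subset\{0,1\}$. Its {\em dessin} is the bicolored planar tree $f^{-1}([0,1])$, with vertex set $f^{-1}(\{0,1\})$. Two Belyi polynomials $f,g$ have isomorphic dessins if and only if $g=f\circ A$ for an affine map $A$ \cite{Sch}. We call $f$ {\em clean} if its local degree is $2$ at every preimage of $1$. Unlike \cite{Pil}, we assume cleanness only where we say so.

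\begin{thm}\label{thm:belyi}
For every finite set $S\subset\Qbar$ there is an $F\in\mathcal M_p$ with $F\langle S\rangle\subset\{0,1\}$.
\end{thm}

As in Belyi's proof \cite{Bel}, we first make $S$ rational and then shrink it.

\begin{lemma}\label{lem:rational}
For every finite set $S\subset\Qbar$ there is an $F\in\mathcal M_p$ with $F\langle S\rangle\subset\Q$.
\end{lemma}

\pf Suppose $S\not\subset\Q$. Let $\alpha\in S$ have the largest degree $n\geq2$ over $\Q$, and let $h$ be its minimal polynomial. Choose a power $N>n$ of $p$ and a rational number $s$ with $h'(s)\neq0$. Put
\[ b=s+(N-n)\frac{h(s)}{h'(s)},\qquad F(z)=(z-b)^{N-n}h(z). \]
Then
\[ F'(z)=(z-b)^{N-n-1}\big((N-n)h(z)+(z-b)h'(z)\big). \]
The last factor has degree $n$ and vanishes at $s$. Hence every critical point, and so every critical value, has degree less than $n$ over $\Q$. Also $F(\alpha)=0$, and $F$ does not raise the degree of any algebraic number. So $F\langle S\rangle$ has no element of degree greater than $n$, and it has fewer elements of degree $n$ than $S$ does. After finitely many repetitions the set is rational. \qed

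Belyi collapses the triple $\{0,m/N,1\}$ by means of $z^m(1-z)^{N-m}$. We may do this only if $N$ is a power of $p$. To reach such a triple we use a polynomial of the same shape, with the third point placed {\em outside} $[0,1]$.

\begin{lemma}\label{lem:triple}
For every set $T$ of three rational numbers there is an $F\in\mathcal M_p$ with $\#F\langle T\rangle\leq2$.
\end{lemma}

\pf The two gaps between consecutive points of $T$ are in the ratio of coprime positive integers $c\leq b$. Call $a=b+c$ the {\em length} of $T$, and note that $a$ and $b$ are coprime. After a rational affine map,
\[ T=\{0,1,y\},\qquad y=a/c\geq2,\qquad y-1=b/c. \]
Every large integer is a combination, with positive coefficients, of two given coprime positive integers. So we can write a large power $N$ of $p$ as $m+n$, with $m,n>0$ and
\[
\begin{array}{lll}
\mbox{(i)} & 2a\mid m,\quad 2b\mid n & \mbox{if $p=2$;}\\
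\mbox{(ii)} & a\mid m,\quad 2b\mid n & \mbox{if $p$ and $a$ are odd;}\\
\mbox{(iii)} & 2a\mid m,\quad b\mid n & \mbox{if $p$ is odd and $a$ is even.}
\end{array}
\]
Let
\[ F_1(z)=\Big(\frac zy\Big)^m\Big(\frac{z-1}{y-1}\Big)^n. \]
The only critical point of $F_1$ outside $\{0,1\}$ is $m/N$. Thus $F_1\langle T\rangle=\{0,1,w\}$, where
\[ w=F_1(m/N)=(-1)^n\frac{u}{N^N},\qquad u=c^N(m/a)^m(n/b)^n\in\Z. \]
Since $0<m/N<1$ and $y\geq2$, we have $0<|w|<1$.

In cases (i) and (ii), $n$ is even, so $w=u/N^N$. The polynomial $F_2(z)=z^u(1-z)^{N^N-u}$ belongs to $\mathcal M_p$, and its critical points lie in $\{0,1,w\}$. Hence $(F_2\circ F_1)\langle T\rangle=\{0,F_2(w)\}$.

In case (iii), $n$ is odd, so $w<0$. The gaps of $\{w,0,1\}$ are in the ratio $u:N^N$, with $u$ even and $N^N$ odd. This triple therefore has odd length, and case (ii) applies to it. \qed

\noindent{\bf Proof of Theorem \ref{thm:belyi}.} By Lemma \ref{lem:rational} we may assume $S\subset\Q$. If $\#S\geq3$, apply Lemma \ref{lem:triple} to a triple $T\subset S$. The set $F\langle S\rangle=F\langle T\rangle\cup F(S-T)$ is rational and has fewer elements than $S$. When at most two points remain, a rational affine map sends them into $\{0,1\}$. \qed

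\begin{cor}
Every smooth projective curve over $\Qbar$ has a Belyi morphism with a single pole whose degree is a power of $p$.
\end{cor}

\pf For large $j$, the Riemann--Roch theorem gives a function $\varphi$ over $\Qbar$ with a single pole, of order $p^j$. Apply the theorem to its finite critical values and take $F\circ\varphi$. \qed

\section{Dynamical Belyi polynomials}

\head{The action on Hubbard trees.} By Poirier's theorem (\cite{Poi}; see \cite{Pil}, \S6), isomorphism classes of Hubbard trees of degree $d\geq2$ correspond bijectively to affine conjugacy classes of polynomials $f$ of degree $d$ with $P_f$ finite. We identify the two sets. By Thurston rigidity \cite{DH}, each class has a representative $f\in\Qbar[z]$, and $\sigma\in\Gamma$ sends the class of $f$ to that of $f^\sigma$. The {\em field of moduli} of a Hubbard tree, or of a dessin, is the fixed field of its stabilizer. It is contained in the field generated by the coefficients of any representative.

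Following \cite{Pil}, a {\em dynamical Belyi polynomial} is a clean Belyi polynomial $f$ of degree at least three with $P_f\subset\{0,1\}$. It is {\em extra-clean} if $0$ and $1$ are simple zeros of $f$. The corresponding sets of Hubbard trees are denoted by $BHT$ and $XBHT$.

\begin{thm}\label{thm:fields}
Let $K\subset\Qbar$ be a number field and $p$ a prime. There is an integer $k$ such that the following hold for every positive multiple $d$ of $p^k$.
\begin{enumerate}
\item There is an $f\in K[z]$ of degree $d$, with $P_f=\{0,1\}$, whose Hubbard tree and dessin both have field of moduli $K$.
\item If $d$ is even, then $f$ can be taken clean, and there is also a tree of degree $d$ in $XBHT$ whose field of moduli contains $K$.
\end{enumerate}
\end{thm}

We recover $K$ from a composition of polynomials by the device of Lenstra and Schneps.

\begin{lemma}{\rm(\cite{Sch}, Lemma II.3)}\label{lem:LS}
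If $G,H,\tilde G,\tilde H$ are nonconstant complex polynomials with $G\circ H=\tilde G\circ\tilde H$ and $\deg H=\deg\tilde H$, then $\tilde H=B\circ H$ for an affine map $B$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{thm:fields}.} Write $K=\Q(\alpha)$ and $n=[K:\Q]$, and let $\nu$ be the number of roots of unity in the Galois closure of $K$. Apply Theorem \ref{thm:belyi} to
\[ S=\{\alpha+j : j=0,1,\dots,n\nu+1\} \]
to obtain $F$, say of degree $p^i$. We take $k=i+2$.

\head{Construction of $f$.} Let $p^k\mid d$. Put $\ell=2$ if $d$ is even and $\ell=p$ otherwise. Then $e=d/(\ell p^i)$ is an integer, and $e\geq2$. Let
\[ q(z)=\frac{\ell^\ell}{(\ell-1)^{\ell-1}}\,z^{\ell-1}(1-z),\qquad G=q\circ F. \]
Then $G\in\Q[z]$ vanishes on $S$, and $1\in V_G\subset\{0,1\}$. Let $z_0\in\Q$ be the mean of the roots of $G$, counted with multiplicity.

Call an integer $j$ {\em bad} if
\[ \alpha'+j-z_0=\zeta\,(\alpha+j-z_0) \]
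for some conjugate $\alpha'\neq\alpha$ and some root of unity $\zeta$. In that case $\alpha$ is irrational, so $\zeta$ lies in the Galois closure of $K$. Moreover $\zeta\neq1$, so the pair $(\alpha',\zeta)$ determines $j$. There are thus at most $(n-1)\nu$ bad integers. Choose $j$ with $0\leq j\leq n\nu$ which is not bad, and set
\[ \beta=\alpha+j,\qquad f(z)=G(z^e+\beta). \]
Then $f\in K[z]$ has degree $d$, $V_f=\{0,1\}$, and $f(0)=f(1)=0$. Hence $P_f=\{0,1\}$.

\head{The fields of moduli.} If $\sigma$ fixes $K$ pointwise, then $f^\sigma=f$. Conversely, suppose that $\sigma$ fixes the dessin of $f$, so that
\[ G(z^e+\sigma\beta)=G(A(z)^e+\beta) \]
with $A$ affine. By Lemma \ref{lem:LS}, $z^e+\sigma\beta=B(A(z)^e+\beta)$ with $B$ affine. Comparing critical values gives $B(\beta)=\sigma\beta$, and substituting gives $G\circ B=G$. So $B$ fixes $z_0$, and comparing leading coefficients shows that its multiplier $\zeta$ is a root of unity. Thus $\sigma\beta-z_0=\zeta(\beta-z_0)$. Since $j$ is not bad, $\sigma\alpha=\alpha$. The dessin therefore has field of moduli $K$.

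Suppose next that $\sigma$ fixes the Hubbard tree of $f$. Both $f$ and $f^\sigma$ have postcritical set $\{0,1\}$ and map this set to $0$. An affine conjugacy between them must fix $0$ and $1$, so it is the identity. Hence $f^\sigma=f$, and $\sigma\alpha=\alpha$ as before. This proves (1).

\head{Cleanness.} Let $d$ be even, so that $q(z)=4z(1-z)$. The number $1/2$ is not a critical value of $F(z^e+\beta)$, so $f$ is clean. Its dessin has $d+1$ vertices, of which $d/2$ lie over $1$. So $f$ has $d/2+1$ distinct zeros, and at least two of them are simple. Choose an affine map $A$ sending $0$ and $1$ to two simple zeros. Then $g=f\circ A$ is extra-clean. If $\sigma$ fixes the Hubbard tree of $g$, the argument of the last paragraph gives $g^\sigma=g$. So $\sigma$ fixes the dessin of $g$, which is that of $f$, and hence $\sigma\alpha=\alpha$. This proves (2). \qed

\begin{thm}\label{thm:main}
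Let $\DD$ be a set of integers $\geq2$. Suppose there is a prime $p$ such that every power of $p$ divides some element of $\DD$.
\begin{enumerate}
\item $\Gamma$ acts faithfully on the Hubbard trees with two postcritical points and degree in $\DD$.
\item If the elements of $\DD$ are even, then $\Gamma$ acts faithfully on the trees in $XBHT$, and hence on those in $BHT$, with degree in $\DD$.
\end{enumerate}
\end{thm}

\pf Given $\sigma\neq1$, choose a number field $K$ which $\sigma$ does not fix pointwise. Choose $d\in\DD$ divisible by the power $p^k$ of Theorem \ref{thm:fields}. Then $\sigma$ moves the trees of degree $d$ provided by that theorem. \qed

The hypothesis holds for every nonempty set of degrees closed under iteration, that is, under $d\mapsto d^n$. It also holds for every infinite arithmetic progression: take a prime not dividing the common difference. In the following situation it cannot be weakened.

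\begin{cor}
Suppose only finitely many primes divide elements of $\DD$. Then the actions in Theorem \ref{thm:main} (with $\DD$ even in part 2) are faithful if and only if $\DD$ is infinite.
\end{cor}

\pf If $\DD$ is infinite, one of these primes occurs to unbounded order. Conversely, a polynomial with $P_f=\{0,1\}$ is determined by its dessin together with the two vertices $0$ and $1$. So if $\DD$ is finite, the infinite group $\Gamma$ is acting on a finite set. \qed

\section{Transversality in prime degree}

In this section we work over $\Qbar_p$, with $|p|=1/p$ and closed unit disc $\OO$.

\head{Norms on discs.} For a closed disc $\Delta=\Delta(a,t)$ with $t>0$ and a polynomial $h=\sum h_j(z-a)^j$, put $|h|_\Delta=\max|h_j|t^j$. This norm is multiplicative and does not depend on the choice of center. We write $\|h\|=|h|_\OO$. If $\Delta\subset\OO$, then
\[ |h'|_\Delta\leq |h|_\Delta/t,\qquad |h|_\Delta\leq\|h\|\leq |h|_\Delta/t^{\deg h}. \]
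The number of zeros of $h\neq0$ in $\Delta$, counted with multiplicity, is the largest $j$ for which $|h_j|t^j=|h|_\Delta$. Since the integers $1,\dots,p-1$ are units, we get the familiar $p$-adic form of Rolle's theorem:

\begin{lemma}\label{lem:rolle}
If $h$ has exactly $N$ zeros in $\Delta$ and $1\leq N<p$, then $h'$ has exactly $N-1$ zeros in $\Delta$.
\end{lemma}

\head{Normal form.} Let $f$ be postcritically finite of degree $p$. Conjugate $f$ so that it is monic and its critical points, counted with multiplicity, sum to zero. Epstein's theorem (\cite{Eps}, Thm.~1) says that $f(0)$ and all the critical points then lie in $\OO$. Integrating $f'$ shows that the coefficients, and hence the fixed points, lie in $\OO$ as well. Translating a fixed point to the origin, we arrive at a {\em normal form}:
\[ f\mbox{ is monic},\qquad f(0)=0,\qquad C_f\subset\OO. \]
We assume this for the rest of the section. Then $f'$ and $f-z^p$ have coefficients in $p\OO$. Put
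\[ r=|p|^{1/(p-1)},\qquad\mbox{so that}\quad r^p=|p|r. \]
Taylor expansion gives, for $x,y\in\OO$,
\begin{equation}\label{eq:dist}
\begin{array}{ll}
|f(x)-f(y)|=|x-y|^p & \mbox{if }|x-y|>r,\\[2pt]
|f(x)-f(y)|\leq|p|\,|x-y| & \mbox{if }|x-y|\leq r.
\end{array}
\end{equation}

Write $P=P_f$ and $X=f^{-1}(P)$, so that $P\cup C_f\subset X\subset\OO$. Let $e_x$ be the local degree of $f$ at $x$. For $v\in P$, let $X_v=f^{-1}(v)$ and $k_v=\#X_v$. By (\ref{eq:dist}), $X_v$ lies in a closed disc $\Delta_v$ of radius $r$. Define
\[ \Pi_v=\prod_{x\in X_v}(z-x),\qquad Q_v=\prod_{c\in C_f-X_v}(z-c)^{e_c-1}. \]
Then $\deg Q_v=k_v-1$ and $f'/(f-v)=pQ_v/\Pi_v$. Taking residues,
\begin{equation}\label{eq:res}
e_x\Pi_v'(x)=pQ_v(x)\qquad(x\in X_v).
\end{equation}

\head{Separation of the postcritical set.} However large $P$ is, its points cannot be very close together. The proof compares $p$-adic contraction with the position of the critical values, somewhat as in \cite{BIJL}.

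\begin{lemma}\label{lem:sep}
Distinct points of $P$ are at distance at least $r^p$. The inequality is strict unless $X_v\subset P$ for some $v\in P$.
\end{lemma}

\pf Let $x,y\in P$ be distinct points at minimal distance $\rho$, and suppose $\rho\leq r^p$. We must show that $\rho=r^p$ and that $P$ contains some $X_v$.

By (\ref{eq:dist}), $|f(x)-f(y)|<\rho$, so $f(x)=f(y)$. Call this point $v$. Every root $c$ of $Q_v$ satisfies
\[ |c-x|\geq\rho/|p|, \]
since otherwise $|c-x|<r$, and (\ref{eq:dist}) gives $0<|f(c)-v|<\rho$. In particular $Q_v$ has no root in $\Delta(x,\rho)$. Let $N$ be the number of zeros of $f-v$ in this disc. At least two of them are distinct, so $f'$ has at most $N-2$ zeros there. By Lemma \ref{lem:rolle}, $N=p$. Thus $X_v\subset\Delta(x,\rho)$, and (\ref{eq:res}) gives
\[ \rho^{k_v-1}\geq|e_x\Pi_v'(x)|=|p|\,|Q_v(x)|\geq|p|\,(\rho/|p|)^{k_v-1}. \]
This forces $k_v=2$, with equality throughout. Hence $X_v=\{x,y\}\subset P$, and the unique root $c$ of $Q_v$ is at distance $\rho/|p|$ from both $x$ and $y$. Finally,
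\[ \rho\leq|f(c)-v|=(\rho/|p|)^p, \]
which says that $\rho\geq r^p$. \qed

By the lemma and (\ref{eq:dist}), each root of $Q_v$ is at distance at least $r$ from each point of $X_v$. So (\ref{eq:res}) yields
\begin{equation}\label{eq:lower}
|e_x\Pi_v'(x)|\geq|p|\,r^{p-1}=|p|^2\qquad(v\in P,\ x\in X_v).
\end{equation}

\head{The equations of $f$.} Take as unknowns the $p-1$ free coefficients of a monic polynomial $F$ of degree $p$ with $F(0)=0$, together with a number $t_x$ for each $x\in X$. Impose the identities
\begin{equation}\label{eq:system}
F(z)-t_v-\prod_{x\in X_v}(z-t_x)^{e_x}=0\qquad(v\in P).
\end{equation}
Each left side has degree less than $p$ in $z$, so we have $p\cdot\#P$ polynomial equations with integer coefficients. Since $\#X=p\cdot\#P-(p-1)$, there are equally many unknowns. One solution is $F=f$, $t_x=x$. Let $J$ be the derivative of the system there.

A tangent vector consists of a polynomial $g$ with $\deg g<p$ and $g(0)=0$, and numbers $\xi_x$ for $x\in X$. Its image under $J$ is the family of polynomials
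\begin{equation}\label{eq:lin}
E_v=g-\xi_v+\sum_{x\in X_v}e_x\xi_x\frac{f-v}{z-x}\qquad(v\in P).
\end{equation}
We use the maximum norm on source and target.

\begin{thm}\label{thm:trans}
For every postcritically finite polynomial of degree $p$ in normal form, $J$ is invertible and $\|J^{-1}\|\leq p^3$.
\end{thm}

\pf Put $\epsilon=\max_{v\in P}\|E_v\|$ and $\mu=\max_{v\in P}|\xi_v|$. Since $J$ is square, it is enough to bound $\|g\|$ and all the $|\xi_x|$ by $p^3\epsilon$.

Evaluating (\ref{eq:lin}) at $x\in X_v$ gives
\begin{equation}\label{eq:point}
\xi_v=g(x)+f'(x)\xi_x-E_v(x).
\end{equation}
Every $v\in P$ has a preimage $x\in P\cup C_f$, and for such an $x$ we have $|f'(x)\xi_x|\leq|p|\mu$. It follows that
\begin{equation}\label{eq:mu}
\mu\leq\max(\|g\|,\epsilon).
\end{equation}

We claim that $\|g\|\leq p\epsilon$. Suppose not. Then
\[ \epsilon<|p|\,\|g\|=r^{p-1}\|g\|\qquad\mbox{and}\qquad\mu\leq\|g\|. \]
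Let
\[ R_v=\sum_{x\in X_v\cap P}e_x\xi_x\frac{f-v}{z-x}. \]

\head{Case where some $X_v$ is contained in $P$.} For each $x\in X_v$ choose a preimage $\tilde x\in P\cup C_f$. If $x,y\in X_v$, then $|x-y|<1$, so $|\tilde x-\tilde y|<1$ by (\ref{eq:dist}). Applying (\ref{eq:point}) at $\tilde x$ and $\tilde y$,
\[ |\xi_x-\xi_y|\leq\max\big(\|g\|\,|\tilde x-\tilde y|,\ |p|\mu,\ \epsilon\big)<\|g\|. \]
Fix $y\in X_v$. Since
\[ R_v=\xi_yf'+\sum_{x\in X_v}e_x(\xi_x-\xi_y)\frac{f-v}{z-x}, \]
we have $\|R_v\|<\|g\|$. So $g-\xi_v=E_v-R_v$ has norm less than $\|g\|$. This is impossible, because $g(0)=0$.

\head{Case where no $X_v$ is contained in $P$.} By (\ref{eq:dist}), $f(\Delta_v)\subset\Delta(v,r^p)$. Lemma \ref{lem:sep} therefore shows that the discs $\Delta_v$ are pairwise disjoint. Put $n_x=e_x$ for $x\in P$ and $n_x=e_x-1$ for $x\in X-P$, and let
\[ m_v=-1+\sum_{x\in X_v}n_x. \]
We have $m_v\geq0$ because $X_v$ meets $P\cup C_f$, and $m_v\leq p-2$ because $X_v\not\subset P$. Also
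\[ \sum_{v\in P}m_v=\sum_{x\in X}(e_x-1)=p-1. \]

Let $W$ be the set of $v$ with $m_v\geq1$, and let $v\in W$. By (\ref{eq:lin}),
\[ g-\xi_v+R_v-E_v=-\sum_{x\in X_v-P}e_x\xi_x\frac{f-v}{z-x}. \]
This polynomial has degree less than $p$ and vanishes to order at least $n_x$ at each $x\in X_v$. By Lemma \ref{lem:rolle}, its derivative is divisible by a monic polynomial $H_v$ of degree $m_v$ with all roots in $\Delta_v$. (If the polynomial is zero, any such $H_v$ will do.) Thus
\[ g'\equiv T_v\pmod{H_v},\qquad\mbox{where }T_v=(E_v-R_v)'. \]
Each $(f-v)/(z-x)$ has norm $r^{p-1}$ on $\Delta_v$, so
\begin{equation}\label{eq:T}
|T_v|_{\Delta_v}\leq r^{-1}\max(\epsilon,\mu r^{p-1})\leq r^{p-2}\|g\|.
\end{equation}

The $H_v$ are pairwise coprime, and their product has degree $p-1>\deg g'$. Partial fractions give
\[ g'=\sum_{v\in W}U_vM_v,\qquad M_v=\prod_{w\in W-\{v\}}H_w,\qquad\deg U_v<m_v. \]
Hence $U_vM_v\equiv T_v\pmod{H_v}$. Fix $a\in\Delta_v$. The polynomial $M_v$ has degree $p-1-m_v\geq1$, and its roots are at distance greater than $r$ from $a$. So
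\[ |M_v(a)|>r^{p-1-m_v},\qquad M_v=M_v(a)(1+\eta)\quad\mbox{with }|\eta|_{\Delta_v}<1. \]
Let $\rem$ denote the remainder on division by $H_v$. This operation does not increase $|\cdot|_{\Delta_v}$, since rescaling $\Delta_v$ to $\OO$ turns $H_v$ into a constant times a monic polynomial in $\OO[z]$. From
\[ U_v+\rem(\eta U_v)=\rem(T_v)/M_v(a) \]
and (\ref{eq:T}) we obtain
\[ |U_v|_{\Delta_v}\leq|T_v|_{\Delta_v}/|M_v(a)|<r^{m_v-1}\|g\|. \]
As $\deg U_v\leq m_v-1$, this gives $\|U_v\|<\|g\|$ for every $v\in W$, and so $\|g'\|<\|g\|$. But $\|g'\|=\|g\|$, because $g(0)=0$ and $\deg g<p$. This contradiction proves the claim.

\head{Conclusion.} By the claim and (\ref{eq:mu}), the sum in (\ref{eq:lin}) has norm at most $p\epsilon$. Divide it by $(f-v)/\Pi_v$, which has norm one, and evaluate the quotient at $x\in X_v$. We get $|e_x\Pi_v'(x)\xi_x|\leq p\epsilon$. By (\ref{eq:lower}), $|\xi_x|\leq p^3\epsilon$. \qed

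\section{Hubbard trees of a fixed degree}

\head{The different.} For a finite extension $L$ of $\Q_p$, let $\delta(L)$ be the valuation of the different of $L/\Q_p$, normalized so that $p$ has valuation one. It does not increase on passing to a subfield. The following lemma is an elementary instance of the method of Fontaine \cite{Fon} and Abbes--Saito \cite{AS}, which bounds ramification by studying approximate solutions of equations.

\begin{lemma}\label{lem:diff}
Let $\Phi$ be a system of $n$ polynomials in $n$ variables over $\Z_p$, and let $s\in\OO^n$ be a zero of $\Phi$. Suppose that the derivative $J$ at $s$ is invertible, with $\|J^{-1}\|\leq M=p^m$ and $m\geq0$. Then $\delta(\Q_p(s))\leq2m$.
\end{lemma}

\pf We may assume that $L=\Q_p(s)$ is not $\Q_p$. Its ring of integers has the form $\Z_p[\pi]$, and its different is generated by $h'(\pi)$, where $h$ is the minimal polynomial of $\pi$ (\cite{Ser}, III, \S6). Write $s=S(\pi)$ with $S\in\Z_p[z]^n$, and put $Y=S-s$. Each component of $\Phi(S)$ is divisible by $h$ in $\Z_p[z]$. Moreover, $\Phi(S)-JY$ is a sum of terms of degree at least two in $Y$, with coefficients in $\OO$. Writing $|\cdot|_t$ for the norm on $\Delta(\pi,t)$, we obtain
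\begin{equation}\label{eq:Y}
|Y|_t\leq M\max(|h|_t,|Y|_t^2)\qquad(0<t\leq1).
\end{equation}

Let $\pi'\neq\pi$ be a root of $h$ nearest to $\pi$, and let $t_1=|\pi-\pi'|$. Then $S(\pi')$ is a zero of $\Phi$, and it differs from $s$ because $s$ generates $L$. The same expansion gives $0<|Y(\pi')|\leq M|Y(\pi')|^2$. Hence $|Y|_{t_1}\geq1/M$.

The function $t\mapsto|Y|_t$ is continuous and tends to $0$ with $t$. So each $\lambda\in(0,1/M)$ equals $|Y|_t$ for some $t\leq t_1$. Since $M\lambda^2<\lambda$, inequality (\ref{eq:Y}) gives
\[ \lambda\leq M|h|_t\leq M|h|_{t_1}=Mt_1|h'(\pi)|\leq M|h'(\pi)|. \]
Letting $\lambda$ tend to $1/M$, we find $|h'(\pi)|\geq M^{-2}$. \qed

\head{Ramification groups.} Fix an embedding $\Qbar\subset\Qbar_p$. It identifies $\Gamma_p=\Gal(\Qbar_p/\Q_p)$ with a subgroup of $\Gamma$. Let $\Gamma_p^u$ be the ramification groups in the upper numbering. They are normal in $\Gamma_p$ and decrease with $u$. For an integer $u\geq1$, the cyclotomic character maps $\Gamma_p^u$ onto $1+p^u\Z_p$ (\cite{Ser}, IV, \S4). So all these groups are infinite. We recall a standard consequence of the conductor-discriminant formula.

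\begin{lemma}\label{lem:upper}
If $u>0$ and $u>2\delta(L)-1$, then $\Gamma_p^u$ fixes $L$ pointwise.
\end{lemma}

\pf Let $V$ be the complex permutation representation of $\Gamma_p$ on the $n$ embeddings of $L$ in $\Qbar_p$. Its Artin conductor is the valuation of the discriminant of $L$ (\cite{Ser}, VI, \S2), that is,
\[ \int_{-1}^\infty\operatorname{codim}V^{\Gamma_p^t}\,dt=n\,\delta(L). \]
Suppose $\Gamma_p^u$ moves one embedding. Being normal in a group which acts transitively, it fixes none, so it has at most $n/2$ orbits. The integrand is then at least $n/2$ on $(-1,u]$, and so $u+1\leq2\delta(L)$. \qed

\begin{thm}\label{thm:kernel}
Let $p$ be a prime.
\begin{enumerate}
\item If $K$ is the field of moduli of a Hubbard tree of degree $p$, then the different of $K$ divides $p^6$ locally at every prime above $p$.
\item For $u>11$, the group $\Gamma_p^u$ fixes every Hubbard tree of degree $p$.
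\end{enumerate}
In particular, $\Gamma$ does not act faithfully on the Hubbard trees of degree $p$.
\end{thm}

\pf Represent the tree by $f\in\Qbar[z]$ in normal form for the chosen embedding. By Theorem \ref{thm:trans} and Lemma \ref{lem:diff}, applied to the system (\ref{eq:system}), the coefficients of $f$ lie in a finite extension $L$ of $\Q_p$ with $\delta(L)\leq6$. This field contains $K$. Since the embedding was arbitrary, (1) follows. For $u>11$, Lemma \ref{lem:upper} shows that $\Gamma_p^u$ fixes $f$, which gives (2). \qed

\head{Quadratic and unicritical trees.} For $z^d+c$, one can replace \S4 by a derivative computation. It goes back to Gleason and to Douady and Hubbard, and we take it from the appendix of \cite{Eps}, by Epstein and Poonen. In degree two it leads to a sharp result.

\begin{thm}\label{thm:quad}
For each $d\geq2$, the action of $\Gamma$ on the unicritical Hubbard trees of degree $d$ is not faithful. For $d=2$, the group $\Gamma_2^u$ acts trivially if and only if $u>1$.
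\end{thm}

\pf Choose a prime $p\mid d$, odd if possible. Define $\gamma_j\in\Z[t]$ by $\gamma_0=0$ and $\gamma_{j+1}=\gamma_j^d+t$. Then
\[ \gamma_j'=1+d\,\gamma_{j-1}^{d-1}\gamma_{j-1}'\qquad(j\geq1). \]
Let $z^d+c$ be postcritically finite, so that $c$ is an algebraic integer. If $0$ is periodic, then $c$ is a root of some $\gamma_n$ with $n\geq1$. As $|\gamma_n'(c)|=1$, we have $\delta(\Q_p(c))=0$.

Otherwise $c$ is a root of $\Phi=\gamma_n-\zeta\gamma_m$ for some $1\leq m<n$ and some $d$th root of unity $\zeta\neq1$. We claim that $|\Phi'(c)|=|1-\zeta|$. For $d>2$ this holds because $\Phi'\equiv1-\zeta\pmod d$ and $|1-\zeta|\geq|p|^{1/(p-1)}>|d|$. For $d=2$ we have
\[ \Phi'/2\equiv1+\gamma_{n-1}+\gamma_{m-1},\qquad(\gamma_{n-1}+\gamma_{m-1})^2\equiv\Phi\pmod2, \]
so $\Phi'(c)/2$ is a unit, as claimed.

The minimal polynomial of $c$ over $\Q_p(\zeta)$ divides the monic polynomial $\Phi$. Hence the different of $\Q_p(c,\zeta)/\Q_p(\zeta)$ divides $1-\zeta$. So $\delta(\Q_p(c))$ is bounded in terms of $d$, and it is at most $1$ when $d=2$. By Lemma \ref{lem:upper}, $\Gamma_p^u$ acts trivially for large $u$, and for all $u>1$ when $d=2$.

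Finally, $\Gamma_2^1$ contains an element sending $i$ to $-i$. The postcritically finite polynomials $z^2+i$ and $z^2-i$ are not affine conjugate, so $\Gamma_2^1$ acts nontrivially. \qed

\head{Example.} Let $L_d$ be the compositum of the fields of moduli of all Hubbard trees of degree $d$. It is Galois over $\Q$, and $\Gal(\Qbar/L_d)$ is the kernel of the action in degree $d$. The field $L_2$ is generated by the postcritically finite parameters of $z^2+c$. The group $\Gamma_2^2$ fixes $L_2$, and it contains an element raising eighth roots of unity to the fifth power. Hence $L_2$ contains $\sqrt{-1}$ but neither $\sqrt2$ nor $\sqrt{-2}$. Likewise, by Theorem \ref{thm:kernel}, $L_p$ contains no primitive root of unity of order $p^{13}$.

\begin{cor}
If $\DD$ is a finite set of primes, then $\Gamma$ does not act faithfully on the Hubbard trees with degree in $\DD$.
\end{cor}

\pf Haran and Jarden \cite{HJ} proved that the compositum of two Galois extensions of a Hilbertian field, neither containing the other, is Hilbertian. The field $\Q$ is Hilbertian and $\Qbar$ is not. By induction, $\Qbar$ is not the compositum of finitely many proper subfields which are Galois over $\Q$. Apply this to the fields $L_p$ with $p\in\DD$. \qed

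\noindent{\bf Question: }{\it Is $L_d\neq\Qbar$ for every composite $d$ as well?}

\medskip

We do not know the answer. Epstein's integrality theorem can fail when $d$ is not a prime power \cite{Eps}. When $d=p^k$ with $k>1$ it holds, but the polynomials to which we applied Lemma \ref{lem:rolle} may then have $p$ or more zeros in a disc. On the other hand, Theorem \ref{thm:fields} shows that for each prime $p$, every number field is contained in $L_{p^k}$ for all large $k$.

\end{document}
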